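# Conditioning on percolation does not preserve stochastic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Peled and Schramm (2008) asked whether the percolation cluster of the origin, conditioned to be infinite, is stochastically increasing in $p$, especially on $\mathbb Z^d$. We show that for bond percolation, with clusters ordered by inclusion, the answer is no in every dimension $d\ge2$. Monotonicity does hold for $p$ near $1$ on every transitive graph with $p_c<1$, and for all $p>p_c$ on regular trees.

## 1. Introduction

Bernoulli product measures increase stochastically with their parameters. Does this survive conditioning on an increasing event? Broman, van de Brug, Kager and Meester [4] studied the event that there are at least $k$ successes, motivated in part by random trees. In percolation, the central case is the event that the origin lies in an infinite cluster.

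Throughout, $q=1-p$. Let $K$ be the open cluster of the origin, viewed as a subgraph, and let $\theta(p)=\mathbb P_p(|K|=\infty)$. For $p>p_c$, let $K_p$ have the law of $K$ given $|K|=\infty$. Let $K_{p_c}$ be any weak limit point of $K_p$ as $p\downarrow p_c$, that is, an incipient infinite cluster. Write $K_{p_1}\preceq K_{p_2}$ if there is a coupling with $K_{p_1}\subseteq K_{p_2}$.

**Question** (Lyons–Peled–Schramm [17, §6]; Broman [2, Open Problem 4.3]). Is $K_{p_1}\preceq K_{p_2}$ whenever $p_c<p_1<p_2$, on regular trees and on $\mathbb Z^d$?

**Previous results.** The known results concern trees. Luczak and Winkler [16] proved that uniform rooted subtrees of the $b$-ary tree increase stochastically with their size. Monotonicity of Galton–Watson trees conditioned on survival was then proved for Poisson offspring [17], for $\mathrm{Bin}(b,p)$ offspring with $b=2,3$ [2], and for geometric offspring [3]. The case $b\ge4$ was left open in [2]. Fleurat [8] extended the fixed-size theorem to log-concave offspring laws. I know of no earlier answer on $\mathbb Z^d$ for any $d\ge2$.

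**New results.** Percolation means bond percolation unless stated otherwise.

**Theorem 1.** *For every $d\ge2$ there is $p_d>p_c(\mathbb Z^d)$ such that*
$$K_{p_1}\not\preceq K_{p_2}\qquad\text{for all }p_c\le p_1<p_2\le p_d .$$
*For $d\ge3$ one can take $p_d=1/d$. For site percolation with $d\ge3$, the same holds with $p_d=1/2$.*

In particular, the incipient infinite cluster cannot be coupled inside a slightly supercritical infinite cluster. The interval in Theorem 1 is nonempty for $d\ge3$ because of the next bound.

**Theorem 2.** *For every $d\ge3$, $p_c(\mathbb Z^d)<1/d$.*

For large $d$ this follows from Kesten's asymptotics $p_c\sim1/(2d)$ [14]. The explicit bounds of [10, 20] are $0.3473$, $0.2788$, $0.2284$ and $0.1922$ for $d=3,4,5,6$, all above $1/d$. Our proof for $d=3$ uses a bound on the Ising critical point from a recent preprint of Qiu [18]. Only the three-dimensional bond cases of Theorems 1 and 2 depend on that preprint.

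**Theorem 3.** *On every connected, locally finite, transitive graph with $p_c<1$, there is $p_0<1$ such that $\mathbb P_p(\,\cdot\mid|K|=\infty)$, and hence $K_p$, is stochastically increasing on $[p_0,1]$. On $\mathbb Z^d$ one can take $p_0=1-d^{-C/d}\le C(\log d)/d$, with $C$ an absolute constant.*

So for $d\ge3$, the threshold above which monotonicity holds lies between $1/d$ and $C(\log d)/d$.

**Theorem 4.** *For every $b\ge2$, on both the $b$-ary tree and the $(b+1)$-regular tree, $K_{p_1}\preceq K_{p_2}$ whenever $1/b<p_1<p_2\le1$.*

I make no claim about weaker orders on $\mathbb Z^d$, such as abstract rooted embedding or inclusion of only the vertex sets of bond clusters. Site percolation on $\mathbb Z^2$ is also not covered.

## 2. Confining the cluster

We will find decreasing events whose conditional probability increases with $p$.

Let $B\subset\mathbb Z^d$ be a box containing $0$. Let $E_B$ be the set of edges with an endpoint in $B$, and $\partial B$ the set with exactly one. Let $\Gamma\subseteq E_B$ contain exactly one edge of $\partial B$, the *exit edge*, with outer endpoint $z$. Let $D$ be a decreasing family of edge sets, depending only on $E_B$, such that $\eta\in D$ implies $\eta\cap E_B\subseteq\Gamma$.

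Write $K^B$ for the cluster of $0$ using only open edges of $E_B$, and put
$$F=\{K^B\in D,\ z\in K^B\}.$$

**Lemma 5.** *For $p_c<p<1$ there is $C=C(p,d)$ with*
$$e^{-C|\partial B|}\,\mathbb P_p(F)\le\mathbb P(K_p\in D)\le\mathbb P_p(F).$$
*The upper bound also holds at $p_c$.*

*Proof.* Let $I$ be the event that $z$ is joined to infinity without using $E_B$.

If $K$ is infinite and $K\in D$, then an infinite self-avoiding path in $K$ from $0$ crosses $\partial B$ exactly once, through the exit edge. So $F\cap I$ occurs. These two events are independent and $\mathbb P_p(I)\le\theta(p)$, which gives the upper bound. It passes to $p_c$ because $D$ and $F$ depend on finitely many edges.

For the lower bound, let $F'$ be the event that $F$ occurs and all other edges of $\partial B$ are closed. Closing these edges preserves $F$, so $\mathbb P_p(F')\ge q^{|\partial B|}\mathbb P_p(F)$. On $F'\cap I$, the cluster $K$ is infinite and belongs to $D$.

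The shell of vertices at $\ell^\infty$-distance $1$ from $B$ is connected and has $O(|\partial B|)$ edges. With probability at least $\theta(p)$, it is joined to infinity without using $E_B$. Requiring all its edges to be open, Harris's inequality gives $\mathbb P_p(I)\ge p^{O(|\partial B|)}\theta(p)$. ∎

**Proof of Theorem 1 for bond percolation, $d\ge3$.** Take $B=\{0,\dots,n-1\}^d$. Let $\Gamma$ be a Hamiltonian path of $B$ from $0$ to another corner, followed by an exit edge. Let $D=\{\eta:\eta\cap E_B\subseteq\Gamma\}$.

Then $F$ says that $\Gamma$ is open and the rest of $E_B$ is closed. Since $|\Gamma|=n^d$ and $|E_B|=dn^d+dn^{d-1}$,
$$\mathbb P_p(F)=(pq^{d-1})^{n^d}q^{dn^{d-1}}.$$
The function $pq^{d-1}$ is strictly increasing on $[0,1/d]$. By Lemma 5, $\mathbb P(K_{p_2}\in D)>\mathbb P(K_{p_1}\in D)$ for large $n$. As $D$ is decreasing, $K_{p_1}\not\preceq K_{p_2}$. Theorem 2, proved in Section 4, gives $p_c<1/d$. ∎

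**Proof for site percolation, $d\ge3$.** Here $p_c<1/2$ [5]. We build an induced path that fills half of a long box.

Let $n$ be odd and let $u_0=0,u_1,\dots,u_{2M}$ be a Hamiltonian path of $\{0,\dots,n-1\}^{d-1}$. Start with the pairwise non-adjacent segments $\{u_{2i}\}\times[0,L]$.

Spread them out at both ends as follows. For $j=1,\dots,d-1$, and for $t=n-1,\dots,1$ in turn, extend every path two steps outwards parallel to $e_d$. Then extend those whose $j$th coordinate is $t$ by $2t$ steps in direction $e_j$. The paths remain induced and pairwise non-adjacent.

After two more outward steps, the paths end over the points $3u_{2i}$. Join consecutive paths along $3u_{2i}\to3u_{2i+1}\to3u_{2i+2}$, alternately at the top and at the bottom. This gives an induced path $\Gamma$. Put the origin at one end, let $B$ be the bounding box enlarged by $1$, and extend the other end one step outwards.

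The proof of Lemma 5 applies, with sites in place of edges, to $D=\{\eta:\eta\cap B\subseteq\Gamma\}$. The event $F$ says that $\Gamma$ is open and its neighbours in $B$ are closed. Both bounds in the lemma take the form
$$(pq)^{Ln^{d-1}/2}\exp\big(O(Ln^{d-2})+O_n(1)\big).$$
Since $pq$ is strictly increasing on $[0,1/2]$, it suffices to take $n$ large and then $L$ large. ∎

## 3. The square lattice

For $d=2$ the Hamiltonian path just fails, because $pq$ is maximal at $p_c=1/2$. We instead let two strands of the path share a strip of width four.

### 3.1 The event

A *block* consists of the strip $[0,n]\times[1,4]$ with all its edges, together with three paths. Call the corners of the strip $a=(0,1)$, $b=(0,4)$, $a'=(n,1)$ and $b'=(n,4)$. The paths, made of straight segments, are
$$(0,0)\to(n,0)\to a',\qquad a\to(-1,1)\to(-1,4)\to b,\qquad b'\to(n,5)\to(0,5)\to(0,6).$$

Let $\Gamma$ be the union of the translates of the block by $(0,6j)$ for $0\le j<n$. Take $B=[-1,n]\times[0,6n-1]$ and $z=(0,6n)$. Let $D$ consist of those $\eta$ such that $\eta\cap E_B\subseteq\Gamma$ and no strip contains an $\eta$-path from $\{a,a'\}$ to $\{b,b'\}$.

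Call a strip *good* if, within it, $a\leftrightarrow a'$, $b\leftrightarrow b'$ and $a\not\leftrightarrow b$. A path allowed by $D$ can cross a block only by visiting $a',a,b,b'$ in this order. Hence $F$ occurs exactly when:

- all three paths of every block are open;
- every strip is good;
- all edges of $E_B\setminus\Gamma$ touching $K^B$ are closed.

The paths have $2n^2+O(n)$ edges in total. The set $E_B\setminus\Gamma$ has $3n^2+O(n)$ edges, and all but $O(n)$ of them touch one of the paths. Therefore
$$\mathbb P_p(F)=(p^2q^3)^{n^2}\,\mathbb P_p(\text{good})^n\,e^{O(n)}.\tag{1}$$

### 3.2 The transfer matrix

Reveal a strip column by column, requiring the clusters of $a$ and $b$ to survive and stay distinct. Record the connections of the current column by a four-letter word:

- $a$ and $b$ mark vertices of these two clusters;
- $cc$ marks two other vertices joined to each other;
- $0$ marks any remaining vertex.

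Planarity leaves 20 words. Under reflection, which also exchanges $a$ and $b$, they form the 12 classes listed below.

Put $x=p/q$, $y=q/p$, $X=1+x$ and $Y=1+y$. Adding four horizontal edges has transition matrix $p^4H$, where $H$ gives each closed edge weight $y$. Adding three vertical edges has matrix $q^3V$, where $V$ gives each open edge weight $x$. They act on reflection-invariant vectors as follows.

| $i$ | word | $(Hw)_i$ | $(Vv)_i$ |
|---|---|---|---|
| 1 | $00ab$ | $Y^2w_1$ | $v_1+x(v_7+v_{10})+x^2v_5$ |
| 2 | $0a0b$ | $Y^2w_2$ | $v_2+x(v_7+v_8+v_9)+x^2(v_5+v_6)$ |
| 3 | $0ab0$ | $Y^2w_3$ | $v_3+2xv_8+x^2v_6$ |
| 4 | $a00b$ | $Y^2w_4$ | $v_4+x(2v_9+v_{11})+x^2(2v_5+v_6)$ |
| 5 | $aaab$ | $w_5+y(w_7+w_9+w_{12})+y^2(w_1+w_2+w_4)$ | $X^2v_5$ |
| 6 | $aabb$ | $w_6+2y(w_8+w_9)+y^2(2w_2+w_3+w_4)$ | $X^2v_6$ |
| 7 | $0aab$ | $Y(w_7+yw_1+yw_2)$ | $X(v_7+xv_5)$ |
| 8 | $0abb$ | $Y(w_8+yw_2+yw_3)$ | $X(v_8+xv_6)$ |
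| 9 | $aa0b$ | $Y(w_9+yw_2+yw_4)$ | $X(v_9+xv_5+xv_6)$ |
| 10 | $ccab$ | $w_{10}+(Y^2-1)w_1$ | $X(v_{10}+xv_5)$ |
| 11 | $accb$ | $w_{11}+(Y^2-1)w_4$ | $X(v_{11}+2xv_5)$ |
| 12 | $a0ab$ | $Y(w_{12}+yw_1+yw_4)$ | $v_{12}+(X^2-1)v_5$ |

The matrix $T=HV$ has positive diagonal, and every word communicates with $aabb$. So its Perron eigenvalue $\Lambda(p)$ is simple and analytic. Let $v>0$ be an analytic choice of Perron eigenvector and put $w=Vv$, so that $\Lambda v=Hw$.

We have $\mathbb P_p(\text{good})\asymp(p^4q^3\Lambda)^n$, and (1) becomes
$$\mathbb P_p(F)=\big((pq)^6\Lambda(p)\big)^{n^2}e^{O(n)}.\tag{2}$$

**Proposition 6.** $\Lambda'(1/2)>0$.

Since $pq$ is stationary at $1/2$, it follows that $(pq)^6\Lambda(p)$ is strictly increasing on some interval $[1/2,1/2+\varepsilon]$. Then (2) and Lemma 5 prove Theorem 1 for $d=2$.

### 3.3 Proof of Proposition 6

The derivative is small, so we give an explicit certificate with error bounds.

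**Step 1: the eigenvector at $p=1/2$.** Here $x=y=1$, and $T$ acts as a $12\times12$ integer matrix. The following table is exact.

| $i$ | $\tilde v_i$ | $\tilde w_i=(V\tilde v)_i$ | $(T\tilde v)_i$ |
|---|---|---|---|
| 1 | 1592977 | 13811847 | 55247388 |
| 2 | 4393629 | 38094805 | 152379220 |
| 3 | 2687092 | 23298334 | 93193336 |
| 4 | 5694237 | 49371658 | 197486632 |
| 5 | 6350870 | 25403480 | 220259776 |
| 6 | 10000000 | 40000000 | 346818282 |
| 7 | 4211506 | 21124752 | 146062808 |
| 8 | 5305621 | 30611242 | 184008762 |
| 9 | 7833179 | 48368098 | 271669122 |
| 10 | 1656494 | 16014728 | 57450269 |
| 11 | 5309323 | 36022126 | 184137100 |
| 12 | 5032526 | 24085136 | 174537282 |

Every ratio $(T\tilde v)_i/\tilde v_i$ lies in $[34.68182,\,34.68186]$, and hence so does $\Lambda$.

Define the stochastic matrix $P_{ij}=(T^2)_{ij}\tilde v_j/(T^2\tilde v)_i$. The fifth column of $T^2$ is
$$(128,188,48,304,384,386,250,158,378,136,308,330),$$
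which gives $P_{i5}\ge0.09$ for all $i$.

Let $r_i=v_i/\tilde v_i$, with maximum $r_+$ and minimum $r_-$. Since $(Pr)_i=r_i\Lambda^2\tilde v_i/(T^2\tilde v)_i$, we have $|(Pr)_i-r_i|\le3\cdot10^{-6}r_+$. Applying this where $r$ is largest and where it is smallest shows that both $0.09(r_+-r_5)$ and $0.09(r_5-r_-)$ are at most $3\cdot10^{-6}r_+$. Thus
$$v\ge r_-\tilde v,\qquad w\le r_+\tilde w,\qquad r_+/r_-<1.0001.\tag{3}$$

**Step 2: reduction to six unknowns.** Let $p$ be near $1/2$ and put $\Delta=\Lambda-XY>0$. Rows 7–12 of the eigenvector equations give
$$
\begin{aligned}
\Delta v_7&=Y\big(Xxv_5+y(w_1+w_2)\big),&(\Lambda-X)v_{10}&=Xxv_5+(Y^2-1)w_1,\\
\Delta v_8&=Y\big(Xxv_6+y(w_2+w_3)\big),&(\Lambda-X)v_{11}&=2Xxv_5+(Y^2-1)w_4,\\
\Delta v_9&=Y\big(Xx(v_5+v_6)+y(w_2+w_4)\big),&(\Lambda-Y)v_{12}&=Y\big((X^2-1)v_5+y(w_1+w_4)\big).
\end{aligned}
$$
Substitute these into rows 1–6. Divide the equations for $w_1,\dots,w_4$ by $Y$, and those for $\Lambda v_5,\Lambda v_6$ by $X\Lambda$. With $W=(w_1,w_2,w_3,w_4)$ and $Z=\sqrt{x^5\Lambda}\,(v_5,v_6)$, the result is
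$$
\begin{aligned}
0&=\big(A/\Delta+g(p)J-f(p)\big)W+\sqrt{pq/\Lambda}\;C(p)Z,\\
0&=\big(\hat A/\Delta+g(q)\hat J-f(q)\big)Z+\sqrt{pq/\Lambda}\;C(q)^*W.
\end{aligned}\tag{4}
$$
Here
$$f(p)=p-\frac1{p\Lambda},\quad g(p)=\frac{1+p}{\Lambda-1/q},\quad\alpha(p)=\frac\Lambda\Delta+\frac1{q\Lambda-1},\quad\gamma=\frac{\Lambda+XY}\Delta,$$
$$A=\begin{pmatrix}1&1&0&0\\1&3&1&1\\0&2&2&0\\0&2&0&2\end{pmatrix},\qquad\hat A=\begin{pmatrix}2&1\\2&4\end{pmatrix},\qquad C(p)=\begin{pmatrix}\alpha(p)&0\\\gamma&\gamma\\0&\gamma\\2\alpha(p)&\gamma\end{pmatrix},$$
and $J=\mathrm{diag}(1,0,0,1)$, $\hat J=\mathrm{diag}(1,0)$. The argument $q$ means that $p$ and $q$ are exchanged with $\Lambda$ fixed. Adjoints refer to the inner products with weights $(2,2,1,1)$ for $W$ and $(2,1)$ for $Z$. Both $A$ and $\hat A$ are self-adjoint.

**Step 3: the sign.** Write (4) as $M(p,\Lambda)\xi=0$, where $\xi=(W,Z)>0$. At $p=1/2$ the matrix $M$ is self-adjoint. Differentiating and pairing with $\xi$ gives
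$$\langle\xi,\partial_pM\,\xi\rangle+\Lambda'\,\langle\xi,\partial_\Lambda M\,\xi\rangle=0.$$
The matrix $\partial_\Lambda M$ has nonpositive entries and negative diagonal. So $\Lambda'(1/2)$ has the sign of $\langle\xi,\partial_pM\,\xi\rangle$.

For fixed $\Lambda$, the quantities $\Delta$, $\gamma$ and $pq$ are stationary at $p=1/2$. The contributions of $C(p)$ and $C(q)^*$ cancel. Also $f'=(\Lambda+4)/\Lambda$ and $g'=(\Lambda+4)/(\Lambda-2)^2$. With $\tau=1-\Lambda/(\Lambda-2)^2$, we get
$$\frac{\langle\xi,\partial_pM\,\xi\rangle}{f'}=\Lambda\big(2\tau v_5^2+v_6^2\big)-\big(2\tau w_1^2+2w_2^2+w_3^2+\tau w_4^2\big).$$

Step 1 gives $0.96752<\tau<0.96753$. By (3) and the table, the first term exceeds $61.749\cdot10^{14}r_-^2$, and the second is less than $61.729\cdot10^{14}r_+^2$. Since
$$61.749/61.729>1.0003>(r_+/r_-)^2,$$
the difference is positive. ∎

## 4. Proof of Theorem 2

We sharpen the classical comparison between the FK–Ising model and percolation; see [12] for background. Let $\beta_c$ be the critical point of the Ising model with weight $\exp(\beta\sum_{uv}\sigma_u\sigma_v)$. We use two known bounds.

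- **Fröhlich–Simon–Spencer [9]:** $2d\beta_c\le W_d$, where
$$W_d=\int_{[-\pi,\pi]^d}\Big(1-\frac1d\sum_i\cos t_i\Big)^{-1}\frac{dt}{(2\pi)^d}.$$
By convexity, $W_d$ decreases in $d$. Also $W_4<1.24$, $W_5<1.16$ and $W_7<1.1$ [7, §5.9].
- **Qiu [18]:** $e^{2\beta_c}<1.582145851$ for $d=3$.

Fix $\beta>\beta_c$ and put $s=e^{-2\beta}$. In a finite box, take the FK–Ising measure with free boundary conditions and edge parameter $1-s$.

Explore the cluster of $0$, starting from $S=\{0\}$. At each step, choose a vertex $y\notin S$ and $k\ge1$ untested edges between $y$ and $S$. Test these edges, and add $y$ to $S$ if one of them is open. Stop when no untested edge leaves $S$.

**Lemma 7.** *Suppose that, in every box, the choices can be made so that the conditional probability of adding $y$ is always at most $1-(1-r)^k$. Then $p_c\le r$.*

*Proof.* Fix a vertex $u$. Let $h$ be the probability that $u$ is joined to the current set $S$ when the untested edges are open independently with probability $r$.

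If $y$ were added with probability exactly $1-(1-r)^k$, then $h$ would be a martingale. Adding $y$ gives at least as large a value of $h$ as not adding it, so $h$ is a supermartingale. Its final value is the indicator that $u$ lies in the FK cluster of $0$. Hence $\langle\sigma_0\sigma_u\rangle\le\mathbb P_r(0\leftrightarrow u)$.

If $r<p_c$, the right side is summable in $u$ [11, Chapter 5]. The Ising susceptibility is then finite, contradicting $\beta>\beta_c$. ∎

Given the past, apply the Edwards–Sokal coupling with spin $+$ on $S$. Outside $S$ we obtain an Ising model with field $\beta k_v$ at $v$, where $k_v$ counts the untested edges from $v$ to $S$. Put $R_v=\mathbb P(\sigma_v=-)/\mathbb P(\sigma_v=+)$. Then
$$\mathbb P(y\text{ is added}\mid\text{past})=\frac{1-s^k}{1+R_y},\qquad R_y\ge s^{2d}.\tag{5}$$

**The case $d\ge4$.** Test one edge at a time and put $c=2d\beta$. Lemma 7 and (5) give
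$$p_c\le\frac{1-e^{-c/d}}{1+e^{-2c}}\qquad\text{for every }c>W_d.$$
Take $c=1.24$ for $d=4$, $c=1.16$ for $d=5,6$, and $c=1.1$ for $d\ge7$. Then $dp_c$ is at most $1.067/1.083$, $1.055/1.098$ and $1.1/1.11$, respectively.

**The case $d=3$.** Take $s=0.632$, which is allowed since $1/s>1.5822$. Always choose $y$ with $k_y$ maximal, and test all $k=k_y$ edges.

For $k\le2$ we improve (5) using Weitz's telescoping identity [19]. Let $\varphi(R)=(s+R)/(1+sR)$, an increasing function. If $v$ has field $h_v$ and neighbours $z_1,\dots,z_\ell$, then
$$R_v=e^{-2h_v}\prod_i\varphi(R^{(i)}).$$
Here $R^{(i)}$ is the ratio at $z_i$ after deleting $v$ and changing the field at $z_j$ by $-\beta$ for $j<i$ and by $+\beta$ for $j>i$. To see this, switch the spin of $v$ from $+$ to $-$ in one incident edge at a time.

Apply the identity at $y$, and then at each neighbour $z\notin S$ of $y$. Each vertex arising in the second application has at most five remaining interactions, counting its field. Its ratio is therefore at least $s^5$. Since $k_z\le k\le2$ and $s\le\varphi(s^5)\le1$, the ratio at $z$ is at least
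$$s^{k_z}\varphi(s^5)^{5-k_z}\ge s^2\varphi(s^5)^3>0.13.$$
As $\varphi(0.13)>0.704$, we obtain $R_y\ge s^k(0.704)^{6-k}$.

Using this for $k\le2$, and $R_y\ge s^6$ for $k\ge3$, gives the following.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| probability in (5), at most | .3318 | .5470 | .7028 | .7902 | .8454 | .8802 |
| $1-0.667^k$, at least | .3330 | .5551 | .7032 | .8020 | .8679 | .9119 |

By Lemma 7, $p_c(\mathbb Z^3)\le0.333<1/3$. ∎

## 5. Monotonicity for large $p$

We first prove a criterion for conditioning a Bernoulli vector on an arbitrary increasing event.

**Proposition 8.** *Let $A\ne\emptyset$ be an increasing event in $\{0,1\}^E$, with $E$ finite. For $\omega\in A$, let $N(\omega)$ be the number of pivotal coordinates. On any interval of $p\in(0,1)$ where*
$$\delta(p):=\mathbb E_p\big[(e/p)^N;\ A,\ N\ge1\big]\le\tfrac12,$$
*the measure $\mathbb P_p(\,\cdot\mid A)$ is stochastically increasing.*

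*Proof.* For a nonempty event $S$, let $n(S)$ be the conditional expectation, given $S$, of the number of open coordinates whose flip leaves $S$. Define $b(S)$ likewise for closed coordinates.

Russo's formula and the tensorization of entropy [13, Theorem 4.10], applied to $\mathbf 1_S$, give respectively
$$\frac d{dp}\log\mathbb P_p(S)=\frac{n(S)}p-\frac{b(S)}q,\qquad\log\frac1{\mathbb P_p(S)}\le n(S)\log\frac1p+b(S)\log\frac1q.\tag{6}$$

Let $U\subset A$ be increasing and put $S=A\setminus U$, with both sets nonempty. We show that $\mathbb P_p(U\mid A)$ has nonnegative derivative.

Closing a coordinate leaves $S$ exactly when it leaves $A$, so $n(S)=\mathbb E_p[N\mid S]$. By Jensen's inequality,
$$n(S)\log\frac ep\le\log\Big(1+\frac\delta{\mathbb P_p(S)}\Big).\tag{7}$$
The same inequality holds with $A$ in place of $S$.

Suppose $\mathbb P_p(S)\le1/2$. The right side of (7) is then at most $\log(1/\mathbb P_p(S))$. Comparing with (6) gives
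$$n(S)\le b(S)\log(1/q)\le b(S)\,p/q.$$
So $\mathbb P_p(S)$ has nonpositive derivative, and hence so does $\mathbb P_p(S\mid A)$.

Suppose instead $\mathbb P_p(S)>1/2$. Then $\mathbb P_p(U)<1/2<\mathbb P_p(A)$, and $b(U)=0$. Applying (6) to $U$ and (7) to $A$ gives
$$n(U)\log(1/p)\ge\log2\ge n(A)\log(e/p).$$
Thus $n(U)\ge n(A)$, and Russo's formula finishes the proof. ∎

**Proof of Theorem 3.** Let $\kappa_k$ be the number of minimal edge sets of size $k$ separating the origin from infinity. Easo, Severo and Tassion [6] proved that $\kappa_k\le C^k$ on a transitive graph with $p_c<1$.

Also $\kappa_1=\kappa_2=0$, by the following standard argument. Among finite nonempty vertex sets with smallest edge boundary, choose one of smallest size, $Q$. By submodularity, its images under automorphisms are equal or disjoint. So all its vertices have the same number $j\ge1$ of outgoing edges. If $j|Q|\le2$, the degree is at most $|Q|-1+j\le2$, which forces $p_c=1$.

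Let $L\ni0$ be a finite set whose complement has only infinite components, and let $A=\{0\leftrightarrow L^c\}$. List the pivotal edges in order from $0$ as $e_i=x_iy_i$, and put $y_0=0$. Let $C_i$ be the cluster of $0$ when $e_i$ is closed, with $C_0=\emptyset$.

The sets $V_i=C_i\setminus C_{i-1}$ are disjoint, finite and connected. The set $V_i$ contains $y_{i-1}$ and $x_i$. The only open edges leaving it are $e_i$ and, if $i>1$, $e_{i-1}$.

Let $\Pi_i$ be the set of edges from $V_i$ to infinite components of its complement. This is a minimal cutset separating $y_{i-1}$ from infinity, and it contains $e_i$. Each edge belongs to at most two of the $\Pi_i$. Summing successively over $(\Pi_1,e_1),\dots,(\Pi_m,e_m)$ gives
$$\mathbb P_p(A,\ N\ge m)\le(p\sigma)^m,\qquad\sigma=\sum_{k\ge3}k\,\kappa_k\,q^{(k-2)/2}.$$

If $\sigma\le1/(3e)$, then $\delta\le\sum_{m\ge1}(e\sigma)^m\le1/2$. This holds for all $p$ near $1$, uniformly in $L$. Apply Proposition 8 and let $L$ exhaust the graph. The conditional measures converge in total variation, so the ordering passes to the limit.

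On $\mathbb Z^d$ we have $\kappa_k=0$ for $k<2d$. Balister and Bollobás [1], sharpening Lebowitz and Mazel [15], proved $\kappa_k\le(C_0d)^{2k/d}$. Hence
$$\sigma\le\sum_{k\ge2d}k(C_0d)^{2k/d}q^{k/4}.$$
If $q\le d^{-C/d}$ with $C$ large, this is at most $d^2\sum_{j\ge2}(j+1)d^{-10j}$, which is below $1/(3e)$ for all $d\ge2$. ∎

## 6. Proof of Theorem 4

Following [17], we first order the sizes of the branches at the root, and then recurse. We may assume $p_2<1$. Primes denote derivatives in $p$.

Let $c_k=\binom{bk}{k}/((b-1)k+1)$ count the rooted subtrees of size $k$ of the $b$-ary tree. Put $z=pq^{b-1}$, which decreases for $p>1/b$, and $G=\sum_{k\ge0}c_kz^k$.

A branch has finite size $k$ with probability $qc_kz^k$, where size $0$ means that its first edge is closed. It is finite with probability $\xi=qG$ and infinite with probability $\eta=1-\xi=p(1-\xi^b)$.

Let $\nu_{m,p}$ be the law of $m$ independent branch sizes, conditioned on at least one being infinite.

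**Lemma 9.** *For $m\ge b$, the law $\nu_{m,p}$ is stochastically increasing in $p\in(1/b,1)$.*

*Proof.* Let $J$ be the number of infinite entries and $\pi_j=\nu_{m,p}(J=j)$. Given $J$, the positions of the infinite entries are uniform, and the other entries are independent with law $c_kz^k/G$. For $1\le j<m$, define $\lambda_j$ by
$$(m-j)\pi_j\lambda_j=\frac d{dp}\nu_{m,p}(J>j).$$

Consider a Markov process with time parameter $p$. When $J=j$, each finite entry of size $k$ jumps to $\infty$ at rate
$$-k\,z'/z+\lambda_j+G'/G.\tag{8}$$
The average of (8) under $c_kz^k/G$ is $\lambda_j$. After substituting $\nu_{m,p}$, the forward equations therefore reduce to
$$\pi_j'=(m-j+1)\pi_{j-1}\lambda_{j-1}-(m-j)\pi_j\lambda_j,$$
where the first term is absent for $j=1$ and the second for $j=m$. These equations hold by the definition of $\lambda_j$. The process only moves upwards, so it remains to prove $\lambda_j+G'/G\ge0$.

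Let $B_j$ be the probabilities of $\mathrm{Bin}(m,\eta)$, and put $h_j=(j+1)B_{j+1}/\sum_{i>j}B_i$. Differentiating binomial tails gives
$$\lambda_j=\frac{\eta'}\xi\Big(1-\frac{h_0}{h_j}\Big).$$
By log-concavity of the binomial law, $h_j$ increases with $j$. So $\lambda_j\ge\lambda_1$.

Next, $\lambda_1+G'/G=-(\log\alpha_m)'/(m-1)$, where
$$\alpha_m=\frac{\pi_1}{G^{m-1}}=\frac{mq^{m-1}}{1+\xi+\dots+\xi^{m-1}}.$$
For $m=b$ we have $\alpha_b=bz$, which decreases. For general $m$, write $\xi=e^{-2t}$, so that $t'>0$. Then
$$-\frac{(\log\alpha_m)'}{m-1}=\frac1q-t'+t'\,\frac{m\coth(mt)-\coth t}{m-1}.$$
The right side increases with $m$, because $u\coth u$ is convex. It is therefore nonnegative for all $m\ge b$. ∎

Let $\mu_k$ be the law of the $b$ branch sizes of a uniform rooted subtree of size $k$. Luczak and Winkler [16] couple these subtrees increasingly in $k$, so $\mu_k\preceq\mu_{k+1}$.

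Put $z_c=(b-1)^{b-1}/b^b$, and note that $c_{k-1}/c_k\to z_c$. Both $\mu_k$ as $k\to\infty$ and $\nu_{b,p}$ as $p\downarrow1/b$ converge to the same law on $\{0,1,\dots,\infty\}^b$. It gives mass $z_c\prod_ic_{k_i}z_c^{k_i}$ to each vector with one infinite entry and finite other entries $k_i$. These masses sum to $1$, since $G=1/q$ at $p=1/b$. Together with Lemma 9, this gives
$$\mu_1\preceq\mu_2\preceq\dots\preceq\nu_{b,p_1}\preceq\nu_{b,p_2}.\tag{9}$$

Now generate $K_p$ from the root, labelling each vertex by the size of its subtree. The labels of the children of a vertex have law $\mu_k$ if its label is $k<\infty$, and law $\nu_{b,p}$ if its label is $\infty$. At the root of the $(b+1)$-regular tree, the law is $\nu_{b+1,p}$ instead. Given the labels, different subtrees are independent.

By (9) and Lemma 9, we can run these constructions for $p_1$ and $p_2$ together so that every $p_1$-label is at most the corresponding $p_2$-label. The clusters consist of the vertices with positive label, so $K_{p_1}\subseteq K_{p_2}$. ∎

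## References

1. P. Balister, B. Bollobás, Counting regions with bounded surface area, *Comm. Math. Phys.* 273 (2007).
2. E. Broman, Stochastic ordering of infinite binomial Galton–Watson trees, *ALEA* 11 (2014).
3. E. Broman, Stochastic ordering of infinite geometric Galton–Watson trees, arXiv:1502.07657.
4. E. Broman, T. van de Brug, W. Kager, R. Meester, Stochastic domination and weak convergence of conditioned Bernoulli random vectors, arXiv:1109.5845.
5. M. Campanino, L. Russo, An upper bound on the critical percolation probability for the three-dimensional cubic lattice, *Ann. Probab.* 13 (1985).
6. P. Easo, F. Severo, V. Tassion, Counting minimal cutsets and $p_c<1$, preprint (2024).
7. S. Finch, *Mathematical Constants*, Cambridge University Press, 2003.
8. W. Fleurat, Growing conditioned BGW trees with log-concave offspring distributions, arXiv:2411.03065.
9. J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Comm. Math. Phys.* 50 (1976).
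10. P. Gomes, A. Pereira, R. Sanchis, Upper bounds for critical probabilities in Bernoulli percolation models, arXiv:2106.10388.
11. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
12. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
13. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
14. H. Kesten, Asymptotics in high dimensions for percolation, in *Disorder in Physical Systems*, Oxford University Press, 1990.
15. J. Lebowitz, A. Mazel, Improved Peierls argument for high-dimensional Ising models, *J. Stat. Phys.* 90 (1998).
16. M. Luczak, P. Winkler, Building uniformly random subtrees, *Random Structures Algorithms* 24 (2004).
17. R. Lyons, R. Peled, O. Schramm, Growth of the number of spanning trees of the Erdős–Rényi giant component, *Combin. Probab. Comput.* 17 (2008).
18. Z. Qiu, Upper and lower bounds for the critical point of the three-dimensional Ising model, arXiv:2611.31872.
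19. D. Weitz, Counting independent sets up to the tree threshold, *STOC* 2006.
20. G. Yu, J. Wierman, An upper bound for the bond percolation threshold of the cubic lattice by a growth process approach, *J. Appl. Probab.* 58 (2021).
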